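\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Asymptotic hardness of spin-glass problems with tile-planted solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on the cost of finding exact ground states of
tile-planted Ising instances with $N$ spins on the square lattice. Simulations
have suggested that the hardness of these benchmarks changes at a magnetic
ordering transition, and it has been expected to grow exponentially in large
systems. We prove that parallel tempering, simulated tempering, and equilibrated
population annealing cost at least $\exp[c(\ln N)^{3/2}]$, whatever temperatures
they use, for the $C_2$ class and for every proper mixture containing $C_1$ or
$C_2$ tiles. When zero-energy domain walls remain short, the bound rises to
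$\exp[c(\ln N)^{2}]$. This is the case, for example, in $C_1$--$C_3$ mixtures
with more than $7/16$ of the tiles of type $C_1$. Conversely, for all
compositions close to $C_4$, Metropolis dynamics finds a ground state from any
start in $\exp[C(\ln N)^{3/2}]$ steps. For parallel tempering the exponent $3/2$
is therefore exact in this regime, exponential scaling is excluded there, and
magnetic order changes the asymptotic form of the hardness.
\end{abstract}

\maketitle

\section{Introduction}

Heuristics for discrete optimization, whether run as software or built as
special-purpose hardware, are judged by how their cost grows with problem size.
Ising spin glasses with planted solutions are a standard test bed, because their
optimum is known at any size. Their hardness, however, is usually inferred from
simulations of small systems.

Reference~\cite{hamze} introduced tile planting, in which the lattice is split
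into edge-disjoint frustrated subproblems with a common ground state. Perera
\emph{et al.}~\cite{perera} studied the square-lattice version, which has four
tile types $C_1,\dots,C_4$. Using mainly the entropic family size $\rho_s$ of
population annealing, for up to $32\times32$ spins, they found a wide range of
hardness, with peaks close to ferromagnetic ordering transitions. Their times to
solution followed power laws, which they regarded as a precursor of exponential
growth. The ensemble has since been included in a benchmark
generator~\cite{chook} and used to compare solvers~\cite{velox}. We know of no
rigorous result on the asymptotic cost of Monte Carlo methods on it.

Two lines of theory are relevant. The first concerns rare regions. Huse and
Fisher argued that they control slow cooling~\cite{hf86} and the relaxation of
ordered random magnets~\cite{hf87}. Reference~\cite{cmm} proved slow relaxation
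in the Griffiths regime. Reference~\cite{wouts} did so in the ordered phase of
dilute ferromagnets, where only the surface of a droplet needs to be atypical.
We borrow this distinction between volume and surface costs. These theorems
concern a fixed temperature, however, whereas an optimizer may choose its
temperatures. The second line bounds tempering algorithms through sets whose
weight changes abruptly with temperature~\cite{br,wsh}; see Ref.~\cite{cain} for
related run-time bounds in optimization.

Here we obtain lower and upper bounds for typical tile-planted instances. The
lower bounds come from a set of configurations that is hard to leave at every
temperature, although no coupling vanishes and no region decouples. The upper
bound comes from a local repair property, which we derive from the
linear-programming form of the matching description of planar ground
states~\cite{bieche,ej}. Together they establish a change of asymptotic hardness
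between a disordered and an ordered part of the parameter space.

Section~\ref{sec:model} defines the ensemble and its domain walls.
Section~\ref{sec:results} states the main theorem, proves it, and applies it to
the instance classes of Ref.~\cite{perera}. Section~\ref{sec:summary} collects
our conclusions and the questions that remain.

\section{Tile planting}
\label{sec:model}

Take a periodic $L\times L$ lattice with $L$ even and $N=L^2$ spins. The $N/2$
plaquettes of one checkerboard color are the \emph{tiles}. Independently, each
tile is of type $C_i$ with probability $p_i$. A uniformly chosen bond of the
tile has $J_e=-1$, a uniformly chosen set of $i-1$ other bonds has $J_e=+1$, and
the remaining bonds have $J_e=+2$. Bonds with $|J_e|=1$ are \emph{weak}, and the
others are \emph{strong}.

We rotate the lattice by $45^\circ$ and draw each tile as a unit square with its
four spins at the midpoints of the sides. The tiles then cover the torus. Each
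spin belongs to two tiles, each bond cuts off one \emph{corner} of its tile, and
the corners represent the plaquettes of the other color. Distances refer to the
maximum norm in this picture. Joining each tile center to its four corners gives
the dual square lattice, with one half-diagonal for each bond.

Every tile is frustrated, so a configuration $s$ violates one or three of its
bonds. Up to an additive constant, the Hamiltonian is
\begin{equation}
H(s)=\sum_Q h_Q(s),\qquad
h_Q(s)=2\!\!\sum_{e\in Q\ \text{violated}}\!\!|J_e|-2\ \in\{0,2,\dots,10\}.
\end{equation}
Thus $h_Q=0$ exactly when one bond of $Q$ is violated and that bond is weak.
Otherwise we call $Q$ \emph{excited}. The set of ground states is $\G=\{H=0\}$,
and it contains the two uniform configurations. We write
$\pi_\beta=e^{-\beta H}/Z_\beta$ for the Gibbs distribution.

We need one estimate of the thermal excitations. It uses the gauge argument
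familiar from the Nishimori line and from quiet planting~\cite{nishimori,kz}.

\begin{lemma}\label{lem:Z}
For every composition and every $\beta\ge0$, the disorder average satisfies
$[Z_\beta/|\G|]_{\rm av}\le(1+7e^{-2\beta})^{N/2}$.
\end{lemma}

\begin{proof}
The ratio is gauge invariant, so we may plant a uniformly random state. Give a
frustrated coupling pattern $J_Q$ with $i$ weak bonds the weight
$w(J_Q)=p_i/[i\binom4i]$. Given the planted state, an instance $J$ has
probability $\prod_Qw(J_Q)$ if that state has zero energy for $J$, and
probability zero otherwise. Hence $P(J)=2^{-N}|\G(J)|\prod_Qw(J_Q)$, and
\[
[Z_\beta/|\G|]_{\rm av}\le 2^{-N}\sum_s\prod_Q\sum_{J_Q}w(J_Q)e^{-\beta h_Q(s)}.
\]
For fixed $s$ and a fixed set of $i$ weak bonds there are eight frustrated sign
patterns. Of these, $i$ have $h_Q=0$ and the rest have $h_Q\ge2$. The innermost
sum is thus at most $\sum_ip_i[i+(8-i)e^{-2\beta}]/i\le1+7e^{-2\beta}$.
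\end{proof}

A \emph{wall} is a self-avoiding path on the dual lattice that begins and ends
at corners. Each \emph{step} leads from one corner of a tile to another and
crosses two bonds, and no tile is used twice. A step is \emph{free} if the two
couplings are $-1$ and $+1$. A wall is free if all its steps are. A
configuration \emph{contains} a wall if every crossed bond joins opposite spins.

In a tile with $h_Q=0$, the bonds joining opposite spins are either none, or the
$-1$ bond and one $+1$ bond. Therefore \emph{every nonfree step of a contained
wall lies in an excited tile}.

Let $\theta(r)$ be the probability, on the infinite lattice, that a free wall
leads from a given corner to distance $r$. We call a composition \emph{stiff} if
\begin{equation}
\inf_{r\ge1}\,r\,\theta(r)=0 .
\end{equation}
As shown in Sec.~\ref{sec:stiff}, ground states then contain only walls of
diameter $O(\ln N)$. Stiffness is thus a form of ferromagnetic order at zero
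temperature.

\section{Results}
\label{sec:results}

\subsection{Algorithms and hardness metrics}

An \emph{update} at inverse temperature $\beta$ is any Markov step that changes
at most one spin and leaves $\pi_\beta$ invariant. Metropolis and heat-bath
steps at fixed or random sites are examples. The algorithms below may use any
finite list of temperatures, which may be tuned to the instance.

\emph{Parallel tempering}~\cite{pt} combines updates of individual replicas with
Metropolis swaps, in an order independent of the configurations. A single
replica is allowed. Let $\tau$ be the least number of updates within which some
such algorithm visits $\G$ with probability at least $1/2$ from every initial
state. Swaps are not counted.

\emph{Simulated tempering}~\cite{st} combines updates with changes of the
temperature that preserve a joint distribution $w_k\pi_{\beta_k}(s)$. It starts
from random spins at the level $\beta_0=0$, whose weight is $w_0$.

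\emph{Population annealing}~\cite{pa,wmk} starts from $R$ random replicas at
$\beta=0$. It alternates resampling with updates and applies $t$ updates per
replica in total. If $n_i$ is the fraction of the final population descended
from replica $i$, then
\[
\rho_s=\lim_{R\to\infty}R\exp\Big(\sum_in_i\ln n_i\Big),
\]
which we read as a lower limit in probability. We require a final temperature at
which $\pi_\beta(\G)\ge1/2$. By Lemma~\ref{lem:Z}, $\beta=\ln N$ suffices with
high probability.

\begin{theorem}
Fix the composition. There are constants $c,C>0$ such that the following hold
with probability tending to one over the instance as $N\to\infty$.

\textup{(a)} Suppose $p_1+p_2>0$ and $p_1<1$, and put
$\Phi=\exp[c(\ln N)^{3/2}]$. Then $\tau\ge\Phi$. Every population annealing
schedule has $(t+1)\rho_s^2\ge\Phi$. Simulated tempering visits $\G$ within $t$
updates with probability at most $(t+1)/(w_0\Phi)$.

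\textup{(b)} If the composition is also stiff, the same statements hold with
$\Phi=\exp[c(\ln N)^2]$. A composition is stiff whenever
\begin{equation}\label{eq:explicit}
\frac{p_2}{11}+\frac{p_3}{9}+\frac{p_4}{7}<\frac1{16}.
\end{equation}

\textup{(c)} There is an absolute constant $\delta_0>0$ with the following
property. If $p_4>1-\delta_0$, random-site Metropolis dynamics at a suitable
$\beta=O(\ln N)$ visits $\G$ within $\exp[C(\ln N)^{3/2}]$ updates, from every
initial state, with probability at least $1-e^{-N}$. In particular,
$\tau\le\exp[C(\ln N)^{3/2}]$.
\end{theorem}

The origin of the exponents is simple. A region of width $n$ can hold an
excitation of bounded energy behind a barrier of order $n$. Many such regions
are excited until $\beta$ is of order $\ln N$, and by then the barrier costs a
time $e^{cn\ln N}$. In general the whole region must be atypical, which permits
$n\sim\sqrt{\ln N}$. In a stiff class only its boundary must be, which permits
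$n\sim\ln N$. We now prove these statements. Throughout, $N$ is large.

\subsection{Stiff instance classes}
\label{sec:stiff}

We begin with a standard block argument.

\begin{lemma}\label{lem:tension}
For a stiff composition there are $\kappa,c>0$ such that, except with
probability $O(n^2e^{-cn})$, every wall of diameter at least $n/4$ in a given
$n\times n$ square of tiles has at least $\kappa n$ nonfree steps.
\end{lemma}

\begin{proof}
Divide the plane into $r\times r$ blocks. Call a block open if a free wall leads
from it to distance $r$ from it. Such a wall passes through one of the $4r$
boundary corners of the block, so the probability is at most $4r\theta(r)$. The
event depends only on the $3\times3$ group of blocks centered on the block.

A wall of diameter at least $n/4$ visits a self-avoiding chain of
$k=\lfloor n/8r\rfloor$ blocks in which consecutive blocks touch. Using residues
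modulo three, select at least $k/9$ of them with disjoint groups. For large $n$,
the wall has a nonfree step in the group of each selected block that is not
open. The probability that some chain has at least half of its selected blocks
open is at most
\[
O(n^2)\,8^k\,2^k\,[4r\theta(r)]^{k/18}.
\]
Choose $r$ with $16[4r\theta(r)]^{1/18}<1$. Outside this event the wall has at
least $k/18$ nonfree steps.
\end{proof}

Take $n$ to be a large multiple of $\ln N$ and sum over the positions of the
square. This shows that, with high probability, all walls in all ground states
have diameter $O(\ln N)$.

The next proof replaces the law of one tile at a time, a comparison technique
used in Refs.~\cite{mcdiarmid,baumler}.

\begin{lemma}\label{lem:explicit}
Condition~\eqref{eq:explicit} implies stiffness.
\end{lemma}

\begin{proof}
As a reference model, open each half-diagonal independently with probability
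$\varrho$, and allow a step if both of its half-diagonals are open. This is bond
percolation on the square lattice. For $\varrho<1/2$ its connection
probabilities decay exponentially~\cite{kesten}. In the tile model, the allowed
steps are the free ones.

Consider the event that a wall of allowed steps leads from the origin to
distance $r$. It depends on finitely many tiles. Fix all of them except $Q$. A
wall uses $Q$ at most once. Hence the event either holds regardless of $Q$, or
holds exactly when $Q$ allows an edge of a certain graph $\Gamma$ on its four
corners. It suffices to show that, for every nonempty $\Gamma$, this is no more
likely in the tile model than in the reference model.

For $C_1$ the probability is zero. For $C_2$ it is $|\Gamma|/6$, where
$|\Gamma|$ is the number of edges. For the other types, condition on the corner
of the $-1$ bond, and let $d$ be its degree in $\Gamma$. For $C_3$ the
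probability is $0$, $2/3$, or $1$ according as $d=0$, $d=1$, or $d\ge2$. For
$C_4$ it is $0$ if $d=0$ and $1$ otherwise. In the reference model at
$\varrho=1/2$ it is $m/16$, where $m$ counts the sets of corners that contain an
edge of $\Gamma$. The ten nonempty graphs, labeled by their degrees, give
\[
\begin{array}{c|cccccccccc}
\Gamma&1100&2110&1111&3111&2220&2211&2222&3221&3322&3333\\ \hline
C_2&1/6&1/3&1/3&1/2&1/2&1/2&2/3&2/3&5/6&1\\
C_3&1/3&7/12&2/3&3/4&3/4&5/6&1&11/12&1&1\\
C_4&1/2&3/4&1&1&3/4&1&1&1&1&1\\
m&4&6&7&7&8&8&9&9&10&11
\end{array}
\]
The entries in the three rows are at most $m/11$, $m/9$, and $m/7$,
respectively. Under Eq.~\eqref{eq:explicit}, their mixture is strictly below
$m/16$. By continuity, the comparison holds for some $\varrho<1/2$. Replacing
the tiles one by one shows that $\theta(r)$ decays exponentially.
\end{proof}

\subsection{Rare regions}

In this subsection and the next we assume $p_1+p_2>0$ and $p_1<1$.

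A tile \emph{links} a set of its spins if they are connected by its strong
bonds. Linked spins agree when $h_Q=0$. Any two or three prescribed spins are
linked with probability at least $q_1=p_1+p_2/6$.

A tile \emph{frees} a spin if its two bonds at that spin are $-1$ and $+1$. Then
$h_Q=0$ whenever the other three spins agree. A prescribed spin is freed with
probability $q_2=p_2/6+p_3/3+p_4/2$. By assumption, $q=\min(q_1,q_2)>0$.

A \emph{cell} is a square of $(n+4)^2$ tiles. It consists of an $n\times n$
\emph{core}, an inner ring, and an outer ring, with the following properties.
\begin{enumerate}
\item[(i)] Each tile of the inner ring links the two spins it shares with its
neighbors in the ring and the spin, if any, that it shares with the core. The
northeast corner tile of this ring also links its eastern spin to the other two.
\item[(ii)] The outer-ring tile east of that corner tile, the \emph{bridge},
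links its western and eastern spins. Every other tile of the outer ring, except
the four corner tiles, frees its outward spin.
\item[(iii)] Every wall in the core of diameter at least $n/4$ has at least
$\kappa n$ nonfree steps.
\end{enumerate}
A \emph{trap} consists of a cell and, directly east of it, a second cell that
obeys the mirror image of these rules. The two bridges share a spin.

The rings of both cells are as required with probability at least $q^{16n+32}$.
For a stiff composition, each core satisfies (iii) with probability at least
$1/2$ by Lemma~\ref{lem:tension}.

For a general composition we impose (iii) directly, with probability at least
$q^{n^2}$ per core. Let the core tile $[x,x+1]\times[y,y+1]$ link all spins but
the southern one if $x+y$ is even, and all but the northern one if $x+y$ is odd.
A free step can then only run from $(x,y)$ to $(x+1,y)$ with $x+y$ even, or
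back. These segments are disjoint, so no two consecutive steps of a wall are
free. Hence (iii) holds with $\kappa=1/10$.

Put $\varepsilon=1/100$ and $M=\lceil N^{1-\varepsilon}\rceil$, and let
\begin{equation}\label{eq:n}
n=\lfloor\delta\sqrt{\ln N}\rfloor\ \ \text{in case (a)},\qquad
n=\lfloor\delta\ln N\rfloor\ \ \text{in case (b)}.
\end{equation}
We choose $\delta\le\kappa\varepsilon/4$ so small that $2^{12n+24}\le
N^\varepsilon$, and that a given position carries a trap with probability at
least $N^{-\varepsilon/2}$. There are of order $N/n^2$ positions with no spin in
common. By Chebyshev's inequality, at least $M$ of them carry traps with high
probability. We fix $M$ such traps.

Call a cell \emph{calm} in a configuration if its core contains no wall of
diameter at least $n/4$. By planar duality, a rectangle of tiles that contains
no wall from top to bottom is crossed from left to right by a path of equal
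spins. The same holds with the directions exchanged. A calm core therefore has
such crossings in both directions. Horizontal and vertical crossings intersect,
so all of them have the same sign, which we call the \emph{orientation} of the
cell.

The upper and the lower third of a calm core each have a horizontal crossing,
and flipping one spin leaves at least one of the two intact. Thus \emph{two calm
configurations that differ by one spin have the same orientation}.

A trap is \emph{aligned} if both cells are calm and have the same orientation.
It is \emph{clean} if none of its tiles is excited. A clean trap is aligned.
Indeed, its cells are calm by (iii), and all boundary spins of both cores agree
by (i) and (ii).

For a cell, let $D$ be the set of spins shared by two of its tiles.

\begin{lemma}\label{lem:cell}
For every $\beta\ge0$ and every cell,
\begin{equation}\label{eq:calm}
\pi_\beta(\text{not calm})\le2^{2(n+4)^2}e^{-\beta(2\kappa n-50)} .
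\end{equation}
For every trap, conditionally on the spins outside the set $D$ of its western
cell,
\begin{equation}\label{eq:flip}
\pi_\beta(\text{not aligned}\mid\cdot\,)\ge\gamma\,
\pi_\beta(\text{clean}\mid\cdot\,),\qquad
\gamma=2^{-12n-24}e^{-50\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Fix the spins outside $D$. Only the tiles of the cell depend on the spins in
$D$. If all spins in $D$ are $+1$, then by (ii) only the bridge and the four
outer corner tiles can be excited, and the energy of the cell is at most $50$.
If the cell is not calm, its energy is at least $2\kappa n$ by (iii). Since
$|D|\le2(n+4)^2$, Eq.~\eqref{eq:calm} follows.

Now take a clean trap with orientation $\omega$. Reverse all $2n(n+1)$ spins of
the western core, and set the other $12n+24$ spins of $D$ to $-\omega$. The core
keeps zero energy, the inner ring becomes uniform, and again at most five tiles
are excited. The two cells now have opposite orientations. This map raises the
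energy by at most $50$, and each image has at most $2^{12n+24}$ preimages. This
proves Eq.~\eqref{eq:flip}.
\end{proof}

\subsection{A bottleneck at all temperatures}

Let $B$ be the set of configurations in which all $M$ traps are aligned and
$H\le M/2$. Let $A$ be its complement. Note that $\G\subset B$.

\begin{lemma}\label{lem:bottleneck}
Put $\phi=\exp(-\varepsilon\kappa n\ln N)$. With high probability over the
instance, $\pi_0(B)\le\phi$, and for all $\beta\ge0$ and every update $P$ at
$\beta$,
\begin{equation}\label{eq:flux}
\mathcal F:=\sum_{s\in A,\,s'\in B}\pi_\beta(s)P(s,s')\le\phi\,\pi_\beta(A).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the spins outside the sets $D$ of the $M$ western cells. The traps
are then independent. Let $a_j$ and $b_j$ be the conditional probabilities that
trap $j$ is clean and that it is not aligned, respectively. Give a trap the
weight $1+\gamma$ if it is clean, $1$ if it is aligned but not clean, and $0$
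otherwise. Its mean weight is $1-b_j+\gamma a_j\le1$ by Eq.~\eqref{eq:flip}. In
$B$ all traps are aligned and at least $M/2$ are clean. Markov's inequality for
the product of the weights gives
\begin{equation}\label{eq:B}
\pi_\beta(B)\le(1+\gamma)^{-M/2}.
\end{equation}
We distinguish two ranges, separated by $\beta_*=\varepsilon\ln N$.

\emph{High temperatures, $\beta\le\beta_*$.} Here $\gamma\ge
N^{-51\varepsilon}$, so $\pi_\beta(B)\le\exp(-N^{0.48}/4)\le\phi/2$. Invariance
of $\pi_\beta$ gives $\mathcal F\le\pi_\beta(B)$. Since $\pi_\beta(A)\ge1/2$,
Eq.~\eqref{eq:flux} follows.

\emph{Low temperatures, $\beta>\beta_*$.} Equation~\eqref{eq:B} gives
$\pi_\beta(A)\ge\gamma/2$. Suppose $s\in A$ differs by one spin from a
configuration in $B$. Then $H(s)>M/2$, or some cell is not calm in $s$.
Otherwise all orientations would be the same in the two configurations, and $s$
would lie in $B$.

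By Lemma~\ref{lem:Z} and Markov's inequality, $Z_{\beta_*/2}\le e^{4M}|\G|$
with probability at least $1-e^{-M/2}$. On this event, for all $\beta>\beta_*$,
\[
\pi_\beta(H>M/2)\le e^{-(\beta-\beta_*/2)M/2}\,\frac{Z_{\beta_*/2}}{|\G|}
\le e^{4M-\beta M/4}\le e^{-\beta M/8}.
\]
Together with Eq.~\eqref{eq:calm}, this yields
\[
\frac{\mathcal F}{\pi_\beta(A)}\le 2^{12n+25}e^{50\beta}
\left[e^{-\beta M/8}+2M\,2^{2(n+4)^2}e^{-\beta(2\kappa n-50)}\right].
\]
We have $n\le\delta\beta/\varepsilon\le\kappa\beta/4$, so $2^{2(n+4)^2}\le
e^{2n^2}\le e^{\beta\kappa n/2}$. Also $2^{12n+24}\le e^\beta$ and $M\le
e^{\beta/\varepsilon}$. Since $n\to\infty$ and $M\gg n$, the right-hand side is
at most $e^{-\beta\kappa n}\le\phi$, uniformly in $\beta>\beta_*$.
\end{proof}

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)}]
\emph{Parallel tempering.} With $K$ replicas, every move preserves
$\Pi=\bigotimes_k\pi_{\beta_k}$. Start from $\nu=\Pi(\,\cdot\mid A^K)$, and
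discard a run as soon as it leaves $A^K$. By induction over the moves, the
distribution of the surviving runs is pointwise at most $\nu$. A swap cannot
leave $A^K$. By Eq.~\eqref{eq:flux}, each update removes mass at most $\phi$.
Thus $\G$ is visited within $t$ updates with probability at most $t\phi$, and
$\tau\ge1/(2\phi)$.

\emph{Simulated tempering.} The initial distribution is at most $1/w_0$ times
the stationary one, and this remains true at all later times. A change of
temperature does not alter the spins. Each update therefore passes from $A$ to
$B$ with probability at most $\phi/w_0$. Adding $\pi_0(B)$ bounds the success
probability by $(t+1)\phi/w_0$.

\emph{Population annealing.} Fix the instance and the schedule. As
$R\to\infty$, the empirical distribution at each stage converges in probability
to the current Gibbs distribution~\cite{delmoral}. Mark a family if its founder
lies in $B$, or if an update ever takes one of its members from $A$ to $B$. By
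Lemma~\ref{lem:bottleneck}, at most $\psi R$ families are marked, where
$\psi=(t+1)\phi+o(1)$.

Every final replica in $\G$ belongs to a marked family. These families therefore
hold a fraction $u\ge1/2-o(1)$ of the final population, and
\[
-\sum_in_i\ln n_i\le\ln2+u\ln(\psi R)+(1-u)\ln R .
\]
If $(t+1)\phi<1$, this gives $(t+1)\rho_s^2\ge1/(4\phi)$. Otherwise the same
inequality follows from $\rho_s\ge1$.

Take $\Phi=1/(4\phi)$ and insert Eq.~\eqref{eq:n}. Lemma~\ref{lem:explicit}
supplies the last claim of part (b).
\end{proof}

\subsection{Instance classes close to $C_4$}

Call a corner \emph{odd} if its plaquette is frustrated, and \emph{even}
otherwise. Each of the four bonds of that plaquette is negative independently
with probability $1/4$, so a corner is odd with probability $15/32$. Corners
with no tile in common are independent.

Fix a large integer $r$ and put $\ell=14^r$. For a tile $Q_0$, let $\Lambda$ be
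the square of tiles within distance $\ell$ of it. We call $Q_0$ \emph{good} if
all tiles of $\Lambda$ are of type $C_4$ and every corner of $\Lambda$ is within
distance $r$ of an even corner. Other tiles are \emph{bad}.

\begin{lemma}[Local repair]\label{lem:repair}
Let $r$ be large enough, and let a good tile $Q_0$ be excited in an arbitrary
configuration. Then one can flip spins in the interior of $\Lambda$ so that
$h_{Q_0}$ becomes zero and no tile energy increases.
\end{lemma}

We use the theorem of Edmonds and Johnson~\cite{ej}. In a graph, a $T$-join is
an edge set whose nodes of odd degree form the set $T$. A $T$-cut is the set of
edges leaving a node set that contains an odd number of nodes of $T$. For edge
costs $\lambda_e\ge0$, the least cost of a $T$-join equals the minimum of
$\sum_e\lambda_ex_e$ over all $x\ge0$ such that $x(\Sigma):=\sum_{e\in\Sigma}
x_e\ge1$ for every $T$-cut $\Sigma$.

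\begin{proof}
Consider the plane graph formed by the half-diagonals of $\Lambda$, and identify
its edges with bonds. Let $F$ be the set of violated bonds, and $T$ its set of
nodes of odd degree. Every tile center lies in $T$. An interior corner lies in
$T$ exactly when it is odd.

Each bounded face of this graph surrounds one interior spin. For any $T$-join
$F'$, the symmetric difference of $F$ and $F'$ has even degrees, so it bounds a
set of such faces. Flipping the corresponding spins changes the set of violated
bonds from $F$ to $F'$.

Put $\lambda_e=1$ on the bonds of $Q_0$ and of all unexcited tiles, and
$\lambda_e=0$ elsewhere. Let $k$ be the number of tiles with $\lambda_e=1$. A
$T$-join of cost below $k+1$ violates exactly one bond in each of them, so these
tiles get zero energy. The other tiles already have $h_Q=4$, the maximum for
type $C_4$. It therefore suffices to find a feasible $x$ of cost below $k+1$.

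\emph{Construction.} For a corner $v$, let $g(v)=13^{-d(v)}$, where $d(v)$ is
the distance to the nearest even corner. Let $\bar g_Q$ be the mean of $g$ over
the corners of $Q$. For the bond $e$ of $Q$ at $v$, put
\[
y_e=\tfrac14+\tfrac1{25}\,[\bar g_Q-g(v)] .
\]
Then $y_e\ge0.21$, and the $y_e$ sum to one in each tile.

At an odd interior corner $v$, the four values $y_e$ sum to
$1+\frac1{100}\sum[g(v')-g(v)]$. The sum has twelve terms, one for each tile at
$v$ and each other corner $v'$ of that tile. At least one term equals $12g(v)$,
and every term is at least $-g(v)$. With $\eta=13^{-r}/200$, we obtain
\begin{equation}\label{eq:slack}
\sum_{e\text{ at }v}y_e\ge1+13^{-r}/100\ge e^{\eta}.
\end{equation}

Let $u_Q=\exp[-\eta\,\mathrm{dist}(Q,Q_0)]$. Call $Q$ peripheral if
$\mathrm{dist}(Q,Q_0)\ge\ell-4$. For $e\in Q$, define
\[
x_e=(1-u_Q)\,\mathbf 1_{e\in F}+u_Q\,y_e+u_Q\,\mathbf 1_{Q\text{ peripheral}} .
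\]
The first two terms sum to one in every unexcited tile. They also do so in
$Q_0$, because $u_{Q_0}=1$. The cost of $x$ is thus at most
$k+4(2\ell+1)^2e^{-\eta(\ell-4)}$. This is below $k+1$ for large $r$, since
$\eta\ell=(14/13)^r/200$.

\emph{Feasibility.} Every $T$-cut contains a minimal cut that is also a $T$-cut,
so we may take $\Sigma$ to be minimal. By planar duality, $\Sigma$ is a cycle of
bonds through interior spins, or a path of bonds between boundary spins of
$\Lambda$. It contains a bond $e\in F$, because a $T$-join meets every $T$-cut.
Let $Q$ be the tile of $e$.

If $Q$ is peripheral, then $x_e\ge1$. Otherwise $\Sigma$ is a plaquette or has
at least five bonds, and there are three cases.
\begin{itemize}
\item If $\Sigma$ is the tile $Q$, then $x(\Sigma)\ge(1-u_Q)+u_Q=1$.
\item If $\Sigma$ is the plaquette of an interior corner, that corner is odd.
Its four tiles are within distance one of $Q$. Equation~\eqref{eq:slack} gives
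$x(\Sigma)\ge1-u_Q+u_Qe^{-\eta}e^{\eta}=1$.
\item If $\Sigma$ has at least five bonds, take five consecutive ones that
include $e$. Their tiles are within distance four of $Q$. Hence
$x(\Sigma)\ge1-u_Q+1.05\,e^{-4\eta}u_Q\ge1$.
\end{itemize}
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:descent}
There is $\delta_0>0$ such that the following holds with high probability if
$p_4>1-\delta_0$. There are at most $N$ regions, each of at most $V=O(\ln N)$
spins. For every $s\notin\G$, there is a path of at most $V$ single-spin flips,
all inside one region, to a configuration $s'$ with $H(s')\le H(s)-2$. Along
this path $H\le H(s)+E$, where $E=O(\sqrt V)$.
\end{lemma}

\begin{proof}
\emph{Bad clusters are small.} A tile is bad with probability at most
\[
b=(2\ell+1)^2(1-p_4)+(2\ell+2)^2(15/32)^{r^2}.
\]
These events are independent for tiles at mutual distances above $4\ell$. Group
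the bad tiles into clusters connected through shared sides.

In a cluster of at least $(8\ell+1)^2j$ tiles, choose a maximal subset with
mutual distances above $4\ell$. It has at least $j$ tiles. It is connected if
tiles within distance $8\ell+1$ are regarded as neighbors. In a graph of maximum
degree $z$, at most $(ez)^j$ connected sets of size $j$ contain a given vertex.
So such a cluster exists with probability at most $N[e(16\ell+3)^2b]^j$.

Choose first $r$ large and then $\delta_0$ small, so that the bracket is at most
$e^{-2}$. With $j=\lceil\ln N\rceil$, we see that with high probability all bad
clusters have $O(\ln N)$ tiles. For each bad cluster and each good tile, define
a region consisting of the spins of all tiles within distance $\ell+1$ of it.

\emph{Lowering the energy.} Take an excited tile of $s$. If it is good, apply
Lemma~\ref{lem:repair}. Otherwise set all spins of its bad cluster to $+1$. This
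gives zero energy to the whole cluster. The only other tiles affected share a
side with the cluster and are therefore good. Repair those that are excited, one
after another. No repair raises the energy of any tile. In the resulting
configuration $s'$, no tile has more energy than in $s$, and the chosen tile has
less.

\emph{Ordering the flips.} Let $U$ be the set on which $s$ and $s'$ differ. Its
diameter is $O(\ln N)$, so it induces a planar graph. For $i\in U$, let
$\Delta_i$ be the energy change on the bonds from $i$ to spins outside $U$ when
$i$ is flipped. Then $\sum_{i\in U}\Delta_i=H(s')-H(s)<0$.

By the planar separator theorem~\cite{lt}, a planar graph of degree at most four
with $v\ge2$ vertices splits into two nonempty parts, each of at most $3v/4$
vertices, joined by $O(\sqrt v)$ edges. Split $U$ recursively in this way. At
each split, flip first the part with the smaller sum of $\Delta_i$.

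Within any part of total $\Delta$, all partial sums are at most
$\max(0,\Delta)$. This is clear for a single spin. For subparts with totals
$\Delta'\le\Delta''$, induction bounds the partial sums by $\max(0,\Delta')$
and by $\Delta'+\max(0,\Delta'')$. Both are at most
$\max(0,\Delta'+\Delta'')$. Hence the bonds leaving $U$ never contribute a net
increase of the energy.

At any moment, the partly flipped parts lie on a single branch of the recursion.
The number of bonds between flipped and unflipped spins of $U$ is therefore
$O\big(\sum_{j\ge0}\sqrt{(3/4)^jV}\big)=O(\sqrt V)$. Each changes the energy by
at most four.
\end{proof}

We finish with a path argument of the kind used in Refs.~\cite{js,bkmp}.

\begin{proof}[Proof of part \textup{(c)}]
Choose $\beta=O(\ln N)$ with $N2^Ve^{-2\beta}\le1/4$, and write $\pi=\pi_\beta$.
Fix one path $s\to s'$ from Lemma~\ref{lem:descent} for each $s\notin\G$. A
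given configuration lies on at most $N2^V$ of these paths.

Let $f$ vanish on $\G$, and put $\|f\|^2=\sum_s\pi(s)f(s)^2$. Since
$\pi(s)\le e^{-2\beta}\pi(s')$, we have
$\sum_{s\notin\G}\pi(s)f(s')^2\le\|f\|^2/4$. The inequality $f(s)^2\le
2[f(s)-f(s')]^2+2f(s')^2$ then gives
\[
\|f\|^2\le4\sum_{s\notin\G}\pi(s)[f(s)-f(s')]^2 .
\]
Let $P$ be the Metropolis kernel. Each step $\xi\to\xi'$ on the path from $s$
satisfies
\[
\pi(\xi)P(\xi,\xi')=\min\{\pi(\xi),\pi(\xi')\}/N\ge\pi(s)e^{-\beta E}/N .
\]
Applying the Cauchy--Schwarz inequality along each path, we find
\[
\|f\|^2\le\Xi\,\langle f,(1-P)f\rangle_\pi,\qquad
\Xi=4VN^22^Ve^{\beta E}=\exp[O((\ln N)^{3/2})].
\]
The restriction of $P$ to the complement of $\G$ is self-adjoint and has
nonnegative entries. Its norm therefore equals its largest eigenvalue, which is
at most $1-1/\Xi$. The chain started at $s$ thus avoids $\G$ for $t$ steps with
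probability at most $\pi(s)^{-1/2}e^{-t/\Xi}$. Because $H\le5N$, we have
$\pi(s)\ge2^{-N}e^{-5\beta N}$. A time $t=O(\beta N\Xi)$ makes the failure
probability at most $e^{-N}$.
\end{proof}

\subsection{Base classes and mixtures}

Along the $C_1$--$C_4$ line, the theorem gives, with high probability,
\begin{equation}\label{eq:transition}
\ln\tau=\Theta\big((\ln N)^{3/2}\big)\ \ \text{for }0<p_1<\delta_0,\qquad
\ln\tau\ge c(\ln N)^2\ \ \text{for }\tfrac9{16}<p_1<1 .
\end{equation}
The cost on the ordered side thus exceeds every power of the cost near $C_4$.
The exact exponent $3/2$ also holds on the $C_2$--$C_4$ line for
$0<p_2<\delta_0$, and more generally whenever $p_4>1-\delta_0$ and $p_1+p_2>0$.

The bound $\exp[c(\ln N)^2]$ holds for $7/16<p_1<1$ in $C_1$--$C_3$ mixtures and
for $5/16<p_1<1$ in $C_1$--$C_2$ mixtures. The first range includes the class
$p_1=1/2$ used in the scaling study of Ref.~\cite{perera}. Our sufficient
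thresholds $0.4375$ for $C_1$--$C_3$ and $0.5625$ for $C_1$--$C_4$ lie within
$0.1$ of the ordering transitions $0.352(7)$ and $0.464(6)$ measured there at
$T=0.2$. The ordered mixtures that appear easy beyond the observed hardness
peaks are therefore not asymptotically easy, at least in these ranges.

Among the base classes, $C_2$ has superpolynomial cost by part (a). Free walls
cannot cross strong bonds, so the percolation data of Ref.~\cite{perera} suggest
that $C_2$ is stiff and falls under part (b). We have not proved this. The only
compositions not covered by part (a) are $C_1$, $C_3$, $C_4$, and the
$C_3$--$C_4$ mixtures. Their endpoints are the three base classes that were
found to be much easier than $C_2$.

Since part (c) holds from every start, it also applies to simulated annealing
with a sufficiently long final stage at the stated temperature. Near $C_4$,
local Monte Carlo search thus needs only quasipolynomial time. This excludes the
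exponential scaling anticipated in Ref.~\cite{perera} in that regime, provided
the temperature is lowered as $1/\ln N$.

\section{Summary}
\label{sec:summary}

We have bounded the cost of finding exact ground states of typical tile-planted
instances on the square lattice. For $C_2$, and for every proper mixture
containing $C_1$ or $C_2$, rare regions create a bottleneck that no choice of
temperatures removes. Near $C_4$ the optimal cost of parallel tempering for
these mixtures is $\exp[\Theta((\ln N)^{3/2})]$. For all stiff compositions
among them it is at least $\exp[c(\ln N)^2]$. This proves a form of the
connection between ordering and hardness proposed in Ref.~\cite{perera}, and it
identifies a mechanism: in the ordered phase, a deep trap requires only a rare
boundary.

The results have limits. The lower bound for parallel tempering concerns the
worst initial state, while those for simulated tempering and population
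annealing concern the usual random start. None of them covers cluster updates,
simulated annealing far from equilibrium, or simulated quantum annealing. The
constants, including $\delta_0$, are not optimized, and the bounds say nothing
quantitative about $L\le32$.

Two questions remain. One is whether the upper bound of part (c) holds for every
composition outside the closure of the stiff region. This would place the change
in Eq.~\eqref{eq:transition} exactly at the percolation threshold of zero-energy
walls. The other is whether the exponent $2$ is sharp inside the stiff region.

\end{document}
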